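# Hamiltonian Structure of PI Hierarchy of Infinite Genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The string equation of Jackiw–Teitelboim gravity contains all Gelfand–Dickey polynomials, and may be regarded as the member $g=\infty$ of the PI hierarchy. For this equation and a Banach space of its deformations, the series is summed to a nonlocal equation of finite range. This equation is locally well posed for $L^2$ data on an interval. The data form an open subset of a Hilbert space of $2\times2$ Lax matrices with entire matrix elements, which carries infinitely many commuting flows and an infinite set of spectral Darboux coordinates. All flows are Hamiltonian in these coordinates. The Hamiltonians are absolutely convergent series that extend those found by Takasaki for finite $g$, including the correction terms.

## 1 Introduction

The string equations associated with the operator $\partial_x^2+u$ have the form

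$$\sum_{n\ge0}Y_nR_n=0,\qquad Y(\lambda)=\sum_{n\ge 0}Y_n\lambda^n=\sum_{n\ge0}\frac{2n+1}{2}t_{2n+1}\lambda^n,\quad t_1=x, \tag{1.1}$$

where $R_0=1$, $R_1=u/2$, $R_2=(u_{xx}+3u^2)/8,\dots$ are the Gelfand–Dickey polynomials. If $Y$ is monic of degree $g+1$, this is an ODE of order $2g$. Together with the KdV flows that preserve it, it forms the PI hierarchy of genus $g$.

The Lax matrix of this hierarchy has polynomial matrix elements $\alpha,\beta,\gamma$. The roots $\lambda_j$ of $\beta$ and the values $\mu_j=\alpha(\lambda_j)$ are called spectral Darboux coordinates. Takasaki [1] proved that the $t_{2n+1}$-flow in these coordinates has the Hamiltonian

$$K_{n+1}=\sum_{j=1}^g\frac{\mu_j^2-I_0(\lambda_j)}{\beta'(\lambda_j)}R_n(\lambda_j)-\sum_{j=1}^g\frac{\mu_jR_n'(\lambda_j)}{\beta'(\lambda_j)}. \tag{1.2}$$

Here $R_n(\lambda)=\lambda^n+R_1\lambda^{n-1}+\dots+R_n$, and $I_0$ is the part of $Y^2/\lambda$ of degree at least $g$. The first sum is a spectral invariant, and the second is a correction term.

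This result has been developed in several directions. Marchal and Alameddine [2] obtained the Hamiltonians from twisted connections, and Alameddine, Hayford and Marchal [3] identified the two constructions. Untwisted rational connections are treated in [4, 5], and the string equation of type $(3,4)$ in [6]. In all these works the Lax matrix is rational and the phase space has finite dimension.

Jackiw–Teitelboim (JT) gravity [7] leads outside this setting, because $Y-x/2$ is then a multiple of $z\sin2\pi z$, where $\lambda=z^2$ [8]. Equation (1.1) has infinite order, and is usually studied by perturbation theory or by truncation [9]. Okuyama and Sakai [8, Appendix C] suggested that it should be a nonlinear difference equation. To our knowledge, neither its phase space nor a Hamiltonian form has been constructed.

The goal of this paper is to construct both. We consider

$$Y=Cz\sinh az+y(z), \tag{1.3}$$

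where $y$ is any even entire function of exponential type at most $a$ that is bounded on the imaginary axis. After a rotation of $x$, this class contains JT gravity and its deformations by conical defects [10, 11].

We find that (1.1) involves $u$ only on the interval $[x-a/2,x+a/2]$, and that the restriction of $u$ to this interval is the proper initial datum (Theorem 1). The datum is encoded in an entire Lax matrix (Theorem 2), on which a Banach space of commuting flows acts (Theorem 3). Our main result, Theorem 4, is the extension of (1.2) to all these flows. In infinite genus the correction term acquires a new role: without it, a flow in general leaves the phase space. We derive it by one integration by parts. This also applies to finite $g$, where a systematic derivation was asked for in [1, Section 11].

Some tools are borrowed. Coordinates of this kind go back to Flaschka and McLaughlin [12]. The Laplace transform of the Riccati equation and the local uniqueness behind Lemma 2 are due to Simon [13]. Killip and Vişan [14] used the diagonal Green function to generate bounded KdV flows.

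Section 2 prepares a substitute for the polynomial part of a Laurent series. Section 3 defines the string equation, and Section 4 converts it to a Lax equation. Section 5 constructs the commuting flows. Sections 6 and 7 deal with the Darboux coordinates and the Hamiltonians, and Section 8 presents examples.

## 2 Spaces of entire functions

We fix $a>0$ and a complex constant $C\ne0$. A prime stands for $\partial_\lambda$. By an *entire function* we mean an entire function of $z$ of exponential type. Even entire functions are also viewed as functions of $\lambda$.

Let $\mathcal B$ and $\mathcal P$ be the spaces of entire functions of type at most $a$ that are bounded, respectively square integrable, on the imaginary axis. Superscripts $e$ and $o$ indicate the even and odd subspaces. We use the following standard facts [15].

- $\mathcal P\subset\mathcal B$, and $\partial_z$ is bounded on both spaces. Elements of $\mathcal B$ satisfy $|F|\le\|F\|e^{a|\operatorname{Re}z|}$.
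- (Paley–Wiener) $\mathcal P$ consists of the Laplace transforms of functions in $L^2(-a,a)$.
- (Plancherel–Pólya) Let $r=1$ or $2$. An entire function that is in $L^r$ on a vertical line tends to zero in every vertical strip. Its values on a separated sequence in such a strip are in $\ell^r$.

Let $\mathcal H$ be the set of functions that belong to the Hardy space $H^2$ of some half-plane $\operatorname{Re}z>\sigma$. The symbols $O$ and $o$ refer to $z\to\infty$, uniformly in such a half-plane. After $\sigma$ is increased, an element of $\mathcal H$ is $o(1)$ and its $z$-derivative is in $H^2$. The set $\mathcal H$ contains $1/z$ and is stable under multiplication by bounded holomorphic functions. The Laplace transformation identifies $\mathcal K=\mathcal H/e^{-az}\mathcal H$ with $L^2(0,a)$.

We shall increase $\sigma$ finitely many times, uniformly for bounded sets of data. Our maps are composed of bounded linear maps, products, reciprocals of functions bounded away from zero, and fixed points of uniform contractions. They are therefore holomorphic, and their differentials take values in the same Hardy spaces.

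The role of the residue is played by the integral

$$\langle F\rangle=\frac1{2\pi i}\int_{\sigma-i\infty}^{\sigma+i\infty}F\,2z\,dz ,$$

which is an integral in $\lambda$ along a parabola.

**Lemma 1.**

(i) *An even or odd entire function that is $o(1)$ vanishes.*

(ii) *Every $F\in e^{az}\mathcal H$ splits uniquely as $F_++F_-$ with $F_+\in\mathcal P^e$ and $F_-\in\mathcal H$. If $F\in z^{-1}e^{az}\mathcal H$, then $zF_+\in\mathcal P^o$ and $F_-\in z^{-1}\mathcal H$. If $F\in z^{-2}e^{az}\mathcal H$, then*
$$\langle F\rangle=(\lambda F)_+(0),\qquad \lambda F_-\in\langle F\rangle+\mathcal H .$$
*An even or odd entire function in $e^{az}\mathcal H$ belongs to $\mathcal P$.*

(iii) *$\langle F\rangle=0$ if $zF$ is a product of two elements of $\mathcal H$, in particular if $F\in z^{-2}\mathcal H$. The same holds if $F$ is even and entire and $zF$ is integrable on the line.*

**Proof.** In (i), the function is bounded outside a vertical strip, hence everywhere by the Phragmén–Lindelöf principle. Liouville's theorem applies.

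For (ii), write $F=\int_{-a}^\infty e^{-zs}\varphi(s)\,ds$ and take $F_+=2\int_0^a\cosh(zs)\varphi(-s)\,ds$. Using $\sinh$ instead gives a splitting with $\mathcal P^o$, and applying it to $zF$ gives the second statement. Uniqueness and the last statement follow from (i). If $F\in z^{-2}e^{az}\mathcal H$, then $\lambda F_+=(\lambda F)_+-(\lambda F)_+(0)$, and Parseval's formula gives $\langle F\rangle=(\lambda F)_+(0)$.

The first part of (iii) is again Parseval's formula. For the second, shift the line to the imaginary axis and note that $zF$ is odd. ∎

We extend the projection by setting $F_+=F$ for every even entire $F$.

**Lemma 2.** *Let $0<b\le a/2$ and $\varphi\in L^2(0,b)$. Let $d,w:[0,b]\to H^2\cap H^\infty$ be continuous, and suppose that*
$$\partial_yd=(2z-w)d-\varphi+O(e^{-az})$$
*uniformly in $y$. Then*
$$d(0)\equiv\int_0^be^{-2zy}(T\varphi)(y)\,dy \pmod{e^{-2bz}\mathcal H},$$
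*where $T$ is an invertible operator on $L^2(0,b)$ determined by $w$.*

**Proof.** Put $m(y)=\exp\int_0^yw$. Integration of the equation gives
$$d(0)=\int_0^be^{-2zy}m(y)\varphi(y)\,dy+O(e^{-2bz}).$$
The remainder is in $\mathcal H$ and is $O(e^{-2bz})$, hence is in $e^{-2bz}\mathcal H$. Since $m(y)-1$ is bounded in $H^2$, it equals $\int_0^\infty e^{-2zs}k(y,s)\,ds$ with $k$ square integrable on $(0,b)^2$. Thus
$$(T\varphi)(s)=\varphi(s)+\int_0^sk(y,s-y)\varphi(y)\,dy .$$
This is the identity plus a Hilbert–Schmidt Volterra operator, so it is invertible. ∎

## 3 String equation of infinite order

### 3.1 Summation of the series

The function $Y$ and the generators of the flows are taken from the spaces
$$\mathcal T=Cz\sinh az+\mathcal B^e,\qquad \mathcal F=z^{-1}\mathcal B^o\subset\mathcal P^e .$$
Every $Y\in\mathcal T$ satisfies $|Y|\asymp|ze^{az}|$ in a half-plane, and $c=(Y-Y(0))/\lambda$ belongs to $\mathcal F$. As in (1.1), $Y$ depends on $x$ through its constant term, with $\partial_xY=1/2$.

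For a complex function $u\in L^2(\mathbb R)$, consider the equations
$$v_\pm(x)=\int_0^\infty e^{-2zy}(u+v_\pm^2)(x\pm y)\,dy. \tag{3.1}$$
The terms $\hat u_\pm$ linear in $u$ are continuous in $x$ with values in the Banach algebra $H^2\cap H^\infty$, with norm at most $\mathrm{const}\,\|u\|$. Integration against $e^{-2zy}$ has norm at most $1/(2\sigma)$. For large $\sigma$, (3.1) is therefore solved by contraction, and
$$\pm\partial_xv_\pm=2zv_\pm-v_\pm^2-u. \tag{3.2}$$

Thus $\mp(z-v_\pm)$ are logarithmic derivatives of solutions of $\psi_{xx}+u\psi=\lambda\psi$. The matrix with eigenvectors $(1,\mp(z-v_\pm))^{\mathrm T}$ and eigenvalues $\mp z$ is
$$S=\begin{pmatrix}A&R\\G&-A\end{pmatrix},\quad R=\frac{2z}{2z-v_+-v_-},\quad A=-\frac R2(v_+-v_-),\quad G=\frac{\lambda-A^2}{R}.$$
It satisfies
$$\partial_xS=[U_1,S],\qquad U_1=\begin{pmatrix}0&1\\ \lambda-u&0\end{pmatrix}. \tag{3.3}$$

Apply Lemma 2 to the difference of two solutions of (3.2), and to the linearization of (3.2). This shows that the class of $v_+(x)$ in $\mathcal K$ depends only on $u|_{[x,x+a/2]}$, and that the resulting map $L^2(x,x+a/2)\to\mathcal K$ is injective with invertible differential. The same holds for $v_-$ on $[x-a/2,x]$. Moreover, $(v_+,v_-)\mapsto(z(R-1),A)$ induces a biholomorphic map of $\mathcal K^2$, with inverse $v_\pm=(z(R-1)\mp A)/R$. With $J_x=[x-a/2,x+a/2]$, we conclude:

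$$u\mapsto(z(R-1),A)\ \text{ maps }L^2(J_x)\text{ biholomorphically onto an open subset of }\mathcal K^2. \tag{3.4}$$

For $f\in\mathcal F$, write $f=\int_0^a\cosh(zs)\hat f(s)\,ds$ and $z(R-1)=\int_0^\infty e^{-zs}r(s,x)\,ds$. We set
$$\rho_f(x)=\langle f(R-1)\rangle=\int_0^a\hat f(s)\,r(s,x)\,ds, \tag{3.5}$$
and define the **string equation** as
$$Y(0)+\rho_c(x)=0. \tag{3.6}$$
By (3.4), it involves $u$ only on $J_x$, so it makes sense for locally square integrable $u$. The next lemma shows that it is the sum of the series (1.1).

**Lemma 3.** *Suppose that $u$ is holomorphic in a disc with centre $x$ and radius $\varrho>a/2$. For $f=\sum f_n\lambda^n\in\mathcal F$ we have $\rho_f(x)=\sum_{n\ge0}f_nR_{n+1}(x)$, and the series converges absolutely.*

**Proof.** Write $v_\pm=\int_0^\infty e^{-2zy}k_\pm(y,x)\,dy$. Then (3.1) reads
$$k_\pm(y,x)=u(x\pm y)+\int_0^y(k_\pm*k_\pm)(y-y',x\pm y')\,dy',$$
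with convolution in the first variable. Iterate this equation for complex $(y,x')$ with $|y|+|x'-x|\le\varrho'<\varrho$. The term of degree $n$ in $u$ is holomorphic and bounded by $(4M)^n|y|^{2n-2}/(2n-2)!$, where $M$ bounds $|u|$. Hence $k_\pm(\cdot,x)$ is holomorphic for $|y|<\varrho$.

The expansion $z(R-1)=\sum_{m\ge1}2^{-m}z^{1-m}(v_++v_-)^m$ becomes a convolution series with bounds of the same form. So $r(s,x)$ is holomorphic for $|s|<2\varrho$.

The termwise Laplace transforms of the Taylor series solve (3.2) formally. The corresponding formal series $R$ therefore satisfies $\frac14R_x^2-\frac12RR_{xx}+(\lambda-u)R^2=\lambda$, which characterizes $\sum R_n\lambda^{-n}$ [1, Section 6.2]. Thus $r=\sum_{n\ge0}R_{n+1}s^{2n}/(2n)!$. It remains to insert this in (3.5) and use $f_n=\int_0^a\hat f(s)s^{2n}\,ds/(2n)!$. ∎

### 3.2 Initial value problem

**Lemma 4.** *Let $f\in\mathcal F$ and $\phi=zf$. Then $\rho_f$ is locally absolutely continuous, and*
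$$2\partial_x\rho_f=2\phi(\partial_x/2)u+\Phi_f[u(x+\cdot)].$$
*Here $\phi(\partial_x/2)$ is a bounded Fourier multiplier, and $\Phi_f$ is a holomorphic function on $L^2(\mathbb R)$ that is bounded on bounded sets.*

**Proof.** The linear part of $R-1$ is $(\hat u_++\hat u_-)/(2z)$. Its contribution to $\rho_f$ is
$$\frac14\int_0^a\hat f(s)\bigl(u(x+s/2)+u(x-s/2)\bigr)ds=\frac12f(\partial_x^2/4)u,$$
which gives the first term. By (3.3), the $x$-derivative of the rest of $R-1$ is $-2\tilde A$, where
$$\tilde A=-\frac12(R-1)(v_+-v_-)-\frac12\int_0^\infty e^{-2zy}\bigl(v_+^2(x+y)-v_-^2(x-y)\bigr)dy .$$
This is built from products of two $H^2$ functions, so it is integrable on the line, uniformly in $x$. Since $\phi$ is bounded on the line, we can take $\Phi_f=-4\langle f\tilde A\rangle$. ∎

For $f=c$ we have $\phi=C\sinh az+\phi_1$ with $\phi_1\in\mathcal P$, and $\phi_1(\partial_x/2)$ is convolution with an $L^2$ function. The derivative of (3.6) is thus a delay equation of neutral type,
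$$C\bigl(u(x+a/2)-u(x-a/2)\bigr)+1+\Phi[u(x+\cdot)]=0, \tag{3.7}$$
where $\Phi$ is bounded and Lipschitz on bounded subsets of $L^2(\mathbb R)$.

Let $u_0\in L^2(J_0)$ satisfy (3.6) at $x=0$. Extend it by unknown functions on the two adjacent intervals of length $\varepsilon<a/2$, and by zero beyond them. Solve (3.7) for $u(x+a/2)$ when $0<x<\varepsilon$, and for $u(x-a/2)$ when $-\varepsilon<x<0$. This is a fixed point problem in $L^2$ whose Lipschitz constant on a fixed ball is $O(\sqrt\varepsilon)$. Any two solutions agree for small $\varepsilon$, and the argument can be repeated from any point. We thus obtain the following result.

**Theorem 1.** *Every $u_0\in L^2(J_0)$ that satisfies the string equation at $x=0$ has, for some $\varepsilon>0$, a unique extension to $L^2(-a/2-\varepsilon,a/2+\varepsilon)$ that satisfies it for $|x|\le\varepsilon$. The extension depends holomorphically on $(Y,u_0)$.*

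**Remark.** Such data exist for every $Y$. For constant $u_0$, the left side of (1.1) is $\sum Y_n\binom{2n}{n}(u_0/4)^n$. This is a nonconstant function of $u_0$ of order at most $1/2$, so it has zeros.

## 4 Matrix Lax formalism of string equation

### 4.1 Phase space

The extended phase space is
$$\mathcal N=\{(Y,p,q)\in\mathcal T\times\mathcal P^e\times\mathcal P^o: Y(0)+p(0)=0\}.$$
Its fibre $\mathcal M_Y$ over $Y$ is an affine Hilbert space. With each point we associate the entire matrix
$$V=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\qquad \alpha=\frac qz,\quad\beta=\frac{Y+p}{\lambda},\quad\gamma=Y-p+W_+,\quad W=\frac{p^2-q^2}{Y+p}. \tag{4.1}$$
Here $W\in z^{-1}e^{az}\mathcal H$, and $zW$ is integrable on the line. The definition of $\gamma$ is made so that
$$h:=\alpha^2+\beta\gamma=\frac{Y^2}{\lambda}-\beta W_-,\qquad W_-\in z^{-1}\mathcal H. \tag{4.2}$$
We also note that
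$$|\beta|\asymp|e^{az}/z|,\qquad \alpha/\beta\in\mathcal H,\qquad \gamma/\beta=O(\lambda),\qquad\beta'/\beta=O(1/z). \tag{4.3}$$

For a constant $\rho$, let $\mathfrak n(\rho)$ be the set of traceless matrices $M$ with
$$M_{11}\in z^{-1}\mathcal H,\qquad\lambda M_{12}\in\rho+\mathcal H,\qquad M_{21}\in\rho+\mathcal H .$$

Given $u\in L^2(J_x)$, we define
$$p=\bigl(Y(R-1)\bigr)_+,\qquad q=z\,(YA/\lambda)_+. \tag{4.4}$$
By Lemma 1(ii), these are the unique elements of $\mathcal P^e$ and $\mathcal P^o$ with
$$zp/Y\equiv z(R-1),\qquad zq/Y\equiv A\pmod{e^{-az}\mathcal H}, \tag{4.5}$$
and $(p,q)\mapsto(zp/Y,zq/Y)$ is an isomorphism onto $\mathcal K^2$. Lemma 1 also gives $p(0)=\langle Y(R-1)/\lambda\rangle=\rho_c$. The string equation is therefore exactly the constraint $Y(0)+p(0)=0$. By (3.4), the initial data of Theorem 1 correspond biholomorphically to the points of an open subset $\mathcal N^\circ\subset\mathcal N$.

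For these points,
$$N:=YS/\lambda-V\in\mathfrak n(0). \tag{4.6}$$
For the first row this is (4.4). For the entry $21$, compare $YG/\lambda$ with
$$\gamma+W_-=\frac Y\lambda\cdot\frac{\lambda-(zq/Y)^2}{1+p/Y}$$
and use (4.5).

### 4.2 Lax equation

Let $E_{21}$ be the usual matrix unit, and write $M|$ for $M(x_2)-M(x_1)$.

**Lemma 5.** *Let $M(x)\in\mathfrak n(\rho(x))$ depend continuously on $x$, and let $\kappa$ be a constant. If*
$$D=-M|+\int_{x_1}^{x_2}\bigl([U_1,M]+\kappa S/\lambda\bigr)dx$$
*is even and entire, then $D=2\bigl(\kappa(x_2-x_1)-\rho|\bigr)E_{21}$.*

**Proof.** The entries $11$, $12$, $21$ of $[U_1,M]$ are $M_{21}-(\lambda-u)M_{12}$, $-2M_{11}$ and $2(\lambda-u)M_{11}$. Hence $D_{11}$ and $D_{12}$ are $o(1)$, and vanish by Lemma 1(i). The equation $\lambda D_{12}=0$ gives
$$\int_{x_1}^{x_2}2\lambda M_{11}\,dx=\kappa(x_2-x_1)-\rho|+o(1).$$
Since $G/\lambda=1+o(1)$, it follows that $D_{21}=2\kappa(x_2-x_1)-2\rho|+o(1)$. Apply Lemma 1(i) once more. ∎

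Let $u$ solve the string equation on an interval. By (3.3), (4.6) and $\partial_xY=1/2$, the entire matrix $V|-\int[U_1,V]\,dx$ is the matrix $D$ of Lemma 5 with $M=N$ and $\kappa=1/2$. It is therefore equal to $(x_2-x_1)E_{21}$. This section can be summarized as follows.

**Theorem 2.** *The map (4.4) identifies the initial data of the string equation biholomorphically with an open subset $\mathcal N^\circ$ of $\mathcal N$. A solution defines a continuous curve in $\mathcal N^\circ$ which satisfies, for each $\lambda$ and almost every $x$, the Lax equation*
$$\partial_xV=[U_1,V]+U_1'. \tag{4.7}$$

## 5 Commuting flows

### 5.1 Lax equations of higher flows

For $f\in\mathcal F$, the function $\chi_f=\lambda f/Y$ is bounded in a half-plane, and
$$\chi_f\alpha=zfq/Y,\qquad\chi_f\beta=f+fp/Y,\qquad\chi_f\gamma=\lambda f+\chi_f(W_+-p).$$
We can therefore define
$$U_f=\begin{pmatrix}A_f&B_f\\ \Gamma_f&-A_f\end{pmatrix}=(\chi_fV)_+-\rho_fE_{21},\qquad\rho_f=\langle fp/Y\rangle .$$
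On $\mathcal N^\circ$, this $\rho_f$ agrees with (3.5), by (4.5) and Lemma 1(iii). Lemma 1(ii) gives
$$N_f:=\chi_fV-U_f\in\mathfrak n(\rho_f),\qquad zA_f\in\mathcal P,\qquad z(B_f-f)\in\mathcal P. \tag{5.1}$$

The flow generated by $f$ is given by
$$\partial_fV=[U_f,V]+U_f',\qquad\partial_fY=\lambda f'+\frac f2=\frac12\partial_z(zf). \tag{5.2}$$
Formally, $f=\lambda^n$ gives the $t_{2n+1}$-flow. We regard (4.7) as the case $f=1$, with $A_1=0$ and $B_1=1$.

**Lemma 6.** *For $f\in\mathcal F$, (5.2) defines a holomorphic vector field $X_f$ on $\mathcal N$, which is bounded and linear in $f$.*

**Proof.** We write $\chi,N$ for $\chi_f,N_f$. Since $[U_f,V]=-[N,V]$, the first row of (5.2) reads
$$\partial_fp=2zqN_{12}-2(Y+p)N_{11}+\lambda(B_f-f)'-f/2,$$
$$\partial_fq=\frac Yz(N_{21}-\lambda N_{12})+\frac pzN_{21}+z(p-W_+)N_{12}+zA_f' .$$
By (5.1), every term on the right is in $e^{az}\mathcal H$. The sums are entire, even and odd respectively, so they belong to $\mathcal P$. Also $\partial_f(Y+p)=\lambda\partial_f\beta$ vanishes at $\lambda=0$. This defines $X_f$.

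It remains to show that the entry $21$ of (5.2) is the derivative of the function $\gamma$ of (4.1). Let $\Xi$ be the right side of the Lax equation. Then
$$\operatorname{Tr}V\Xi=\operatorname{Tr}VU_f'=2\chi'h+\chi h'-\operatorname{Tr}VN' .$$
Put $I=Y^2/\lambda$. Since $\chi^2I=\lambda f^2$, we have $2\chi'I+\chi I'=\partial_fI$. By (4.2), (4.3) and (5.1), it follows that $\operatorname{Tr}V\Xi-\partial_fI\in\beta\mathcal H$. Differentiating (4.2) along $X_f$ gives $\partial_fh-\partial_fI\in\beta\mathcal H$ as well. Hence
$$\partial_f\gamma-\Xi_{21}=(\partial_fh-\operatorname{Tr}V\Xi)/\beta\in\mathcal H,$$
and this entire function vanishes by Lemma 1(i). ∎

### 5.2 Commutativity

**Lemma 7.** *$[X_f,X_{\tilde f}]=0$ for all $f,\tilde f\in\mathcal F$.*

**Proof.** We omit the index $f$, and mark the objects attached to $\tilde f$ with a tilde. Put $k=1/(2\lambda)-Y'/Y$. Since $\chi'-\partial Y/Y=k\chi$, (5.2) gives
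$$\partial(\tilde\chi V)=[U,\tilde\chi V]-\tilde\chi N'+\chi\tilde\chi(V'+kV).$$
The last term is symmetric in $f$ and $\tilde f$. Therefore
$$F:=\partial\tilde U-\tilde\partial U-[U,\tilde U]=\tilde\partial N-\partial\tilde N-[N,\tilde N]-\tilde\chi N'+\chi\tilde N' .$$
The left side is entire. By (5.1), the right side is $\epsilon E_{21}+o(1)$ for a constant $\epsilon$. Thus $F=\epsilon E_{21}$.

The bracket of the two vector fields acts on $Y$ by zero, and on $V$ by $[F,V]+F'=\epsilon[E_{21},V]$. It thus acts on $p$ by zero and on $q$ by $-\epsilon z\beta$. But it is a tangent vector of $\mathcal N$, whereas $z\beta=C\sinh az+O(1/z)$ on the imaginary axis is not in $\mathcal P$. Hence $\epsilon=0$. ∎

The $x$-flow is not generated by a bounded vector field, and needs a separate argument. Let $\Theta_x$ denote the holomorphic local flow on $\mathcal N^\circ$ given by Theorems 1 and 2.

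**Lemma 8.** *For small $|x|$, $d\Theta_x(X_f)=X_f\circ\Theta_x$. The induced variation of $u(x)$ is $\partial_fu=2\partial_x\rho_f$.*

**Proof.** Along a solution we have $U_f=fS-M$, where $M=N_f+\chi_fN\in\mathfrak n(\rho_f)$ and $N$ is the matrix (4.6). Lemma 5 with $\kappa=0$ and Lemma 4 give
$$\partial_xU_f=[U_1,U_f]-2(\partial_x\rho_f)E_{21}.$$
By this equation, (4.7) and the Jacobi identity, $\xi=[U_f,V]+U_f'$ solves the linearized Lax equation
$$\partial_x\xi=[U_1,\xi]-\delta u\,[E_{21},V] \tag{5.3}$$
with $\delta u=2\partial_x\rho_f$. The image of $\xi(0)$ under $d\Theta_x$ also solves (5.3), with the variation $\delta u$ induced by Theorem 1. The difference $\zeta(x)$ of the two solutions is a continuous family of vectors tangent to the fibres. It vanishes at $x=0$ and solves (5.3) for some $\delta u\in L^2$. We have to show that this $\delta u$ is zero.

Put
$$\tilde v_\pm=z-\frac{Y/z\pm\alpha}{\beta}=\frac{z(p\mp q)}{Y+p}\in\mathcal H .$$
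The first row of (4.7), together with (4.2), yields
$$\pm\partial_x\tilde v_\pm=2z\tilde v_\pm-\tilde v_\pm^2-u+\frac{W_-\mp1/(2z)}{\beta}.$$
The last term and its variation are $O(e^{-az})$. The variation $d_\pm$ of $\tilde v_\pm$ along $\zeta$ therefore satisfies
$$\pm\partial_xd_\pm=(2z-2\tilde v_\pm)d_\pm-\delta u+O(e^{-az}),\qquad d_\pm(0)=0 .$$
Lemma 2, applied to $d_+$ for $x>0$ and to $d_-$ for $x<0$, gives $\delta u=0$. Then $\zeta=0$ by uniqueness for the linear ODE (5.3). ∎

The Frobenius theorem in Banach spaces [16, Section 10.9] now gives the following result.

**Theorem 3.** *Through every point $(Y^0,p^0,q^0)$ of $\mathcal N$ there passes a unique simultaneous solution of the Lax equations (5.2). It is holomorphic in a time variable $\tau$ in a neighbourhood of $0$ in $\mathcal F$, with $Y=Y^0+\frac12\partial_z(z\tau)$. If the point is in $\mathcal N^\circ$, these flows commute with the $x$-flow. For small $|x|$ and $\tau$, they then give solutions of the string equation that obey the KdV equations $\partial_fu=2\partial_x\rho_f$.*

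We call this system the **PI hierarchy of infinite genus**.

## 6 Spectral Darboux coordinates

The function $\lambda\beta$ differs from $Cz\sinh az$ by an element of $\mathcal B$. By Rouché's theorem, $\beta$ has zeros $\lambda_j=z_j^2$, $j\ge1$, with $z_j=i\pi j/a+O(1/j)$. Substituting this in $Y+p=0$, we find
$$\lambda_j=\kappa_j-\frac{2(-1)^j}{Ca}\,p\big|_{z=i\pi j/a}+O(1/j),\qquad\kappa_j=-\Bigl(\frac{\pi j}a\Bigr)^2-\frac{2(-1)^j}{Ca}\,Y\big|_{z=i\pi j/a}. \tag{6.1}$$
Similarly, $\lambda_j\beta'(\lambda_j)=(-1)^jCa/2+O(1/j)$. Hadamard's factorization theorem and comparison with $C\sinh(az)/z$ as $z\to+\infty$ give
$$\beta(\lambda)=Ca\prod_{j\ge1}\frac{\lambda-\lambda_j}{(\pi j/a)^2}. \tag{6.2}$$

Let $\mathcal N^*\subset\mathcal N$ be the open set where the $\lambda_j$ are distinct and nonzero. It is dense in every fibre. Indeed, only finitely many zeros can violate the condition, and moving them slightly changes $\lambda\beta$ by a small element of $\mathcal P^e$. On $\mathcal N^*$ we set $\mu_j=\alpha(\lambda_j)$.

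**Lemma 9.** *The sequences $(\lambda_j-\kappa_j)$ and $(j\mu_j)$ are local holomorphic coordinates on $\mathcal M_Y\cap\mathcal N^*$ with values in $\ell^2\times\ell^2$.*

**Proof.** By (6.1) and the Plancherel–Pólya theorem, the map is locally bounded in $\ell^2\times\ell^2$. Its components are holomorphic, so it is holomorphic. Its differential is
$$\delta\lambda_j=-\frac{\delta\beta(\lambda_j)}{\beta'(\lambda_j)},\qquad\delta\mu_j=\delta\alpha(\lambda_j)+\alpha'(\lambda_j)\delta\lambda_j, \tag{6.3}$$
where $\delta\beta=\delta p/\lambda$, $\delta p(0)=0$, $\delta\alpha=\delta q/z$, and $j\alpha'(\lambda_j)$ is bounded.

We use Levin's interpolation theorem [15, Lecture 22]: if an entire function has simple separated zeros and its modulus is $\asymp e^{a|\operatorname{Re}z|}$ outside a vertical strip, then evaluation at its zeros is an isomorphism $\mathcal P\to\ell^2$. The function $z\beta$ has these properties, and its zeros are $0$ and $\pm z_j$. Hence (6.3) is an isomorphism. ∎

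The next lemma replaces the Lagrange interpolation formula.

**Lemma 10.** *Let $F$ be an even entire function that is integrable on a vertical line. On $\mathcal N^*$,*
$$\Bigl\langle\frac F{\lambda\beta}\Bigr\rangle=\frac{F(0)}{\beta(0)}+\sum_{j\ge1}\frac{F(\lambda_j)}{\lambda_j\beta'(\lambda_j)},$$
*and the series converges absolutely.*

**Proof.** Integrate $2zF/(\lambda\beta)$ around the rectangle $|\operatorname{Re}z|\le\sigma$, $|\operatorname{Im}z|\le(n+\frac12)\pi/a$. The two vertical sides contribute equally, and each pole in $\lambda$ is counted twice. On the horizontal sides, $z/(\lambda\beta)$ is bounded and $F\to0$ as $n\to\infty$. Absolute convergence follows from the Plancherel–Pólya theorem, since $|\lambda_j\beta'(\lambda_j)|\to|C|a/2$. ∎

By (6.3), any two variations satisfy
$$\delta_1\lambda_j\,\delta_2\mu_j-\delta_1\mu_j\,\delta_2\lambda_j=\frac{\delta_1\alpha\,\delta_2\beta-\delta_1\beta\,\delta_2\alpha}{\beta'}\Big|_{\lambda=\lambda_j}. \tag{6.4}$$
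Lemma 10 thus gives
$$\omega:=\Bigl\langle\frac{d\alpha\wedge d\beta}{\beta}\Bigr\rangle=\sum_{j\ge1}d\lambda_j\wedge d\mu_j .$$
The integral defines a holomorphic two-form on all of $\mathcal M_Y$, equal to $d\langle\alpha\,d\beta/\beta\rangle$. By Lemma 9, it is weakly nondegenerate on $\mathcal M_Y\cap\mathcal N^*$, and $\lambda_j,\mu_j$ are Darboux coordinates for it.

## 7 Hamiltonians in Darboux coordinates

In this section, $f\in\mathcal F$ or $f=1$, and $\delta$ is any variation at fixed $Y$. The first row of the Lax equation gives
$$\partial_f\alpha=B_f\gamma+A_f',\qquad\partial_f\beta=-2B_f\alpha+B_f'\qquad\text{at }\lambda=\lambda_j .$$
For $f=1$, the function $u$ has dropped out of these formulas, so $\lambda_j$ and $\mu_j$ are continuously differentiable in $x$. By (6.4),
$$\partial_f\lambda_j\,\delta\mu_j-\partial_f\mu_j\,\delta\lambda_j=\left[\frac{B_f(2\alpha\,\delta\alpha+\gamma\,\delta\beta)}{\beta'}+\frac{A_f'\,\delta\beta-B_f'\,\delta\alpha}{\beta'}\right]_{\lambda=\lambda_j}. \tag{7.1}$$
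We shall show that the sums over $j$ of the two terms on the right are the variations of
$$H_f=-\langle B_fW\rangle,\qquad\Delta H_f=-\langle\alpha B_f'/\beta\rangle .$$
On the line, $B_f$ is bounded and $B_f'=O(z^{-2})$. Both integrals therefore converge absolutely and are holomorphic on $\mathcal N$.

### 7.1 Spectral part

**Lemma 11.**
$$\delta H_f=\sum_{j\ge1}\frac{B_f(2\alpha\,\delta\alpha+\gamma\,\delta\beta)}{\beta'}\Big|_{\lambda=\lambda_j}.$$

**Proof.** Varying the definition (4.1) of $W$, we have
$$\delta H_f=\Bigl\langle B_f\frac{2q\,\delta q+(W_+-2p)\delta p}{\lambda\beta}\Bigr\rangle+\Bigl\langle B_fW_-\frac{\delta\beta}\beta\Bigr\rangle-\langle\delta B_f\,W\rangle. \tag{7.2}$$
In the first integral, the numerator is entire, is integrable on the line, and vanishes at $\lambda=0$. At $\lambda=\lambda_j$ we have $W_+-2p=\gamma$. Lemma 10 therefore turns this integral into the stated sum.

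We show that the other two integrals cancel. Both $W_-$ and $\delta\beta/\beta=\delta p/(Y+p)$ are in $z^{-1}\mathcal H$. If $f=1$, the second integral vanishes by Lemma 1(iii), and $\delta B_f=0$.

If $f\in\mathcal F$, write $B_f=\chi_f\beta-b$, where $b=(N_f)_{12}$. Both $b$ and $\delta b$ are $O(z^{-2})$. By Lemma 1(iii),
$$\langle bW_-\delta\beta/\beta\rangle=\langle\delta b\,W_-\rangle=\langle\delta B_f\,W_+\rangle=0 .$$
Thus each of the last two integrals in (7.2) equals $\langle\chi_fW_-\delta\beta\rangle$. ∎

### 7.2 Correction term

**Lemma 12.**
$$\delta\Delta H_f=\sum_{j\ge1}\frac{A_f'\,\delta\beta-B_f'\,\delta\alpha}{\beta'}\Big|_{\lambda=\lambda_j}.$$

**Proof.** For $f=1$ both sides vanish. For $f\in\mathcal F$, we have $B_f'/\beta=\chi_f'+\chi_f\beta'/\beta-b'/\beta$, and $\chi_f$ is not varied. Hence
$$\delta\Bigl(\frac{B_f'}\beta\Bigr)=\chi_f\Bigl(\frac{\delta\beta}\beta\Bigr)'-\delta\Bigl(\frac{b'}\beta\Bigr).$$
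By (4.3), $\alpha\,\delta(b'/\beta)\in z^{-2}\mathcal H$, so this term has zero integral. Integrating by parts, we obtain
$$-\Bigl\langle\alpha\,\delta\Bigl(\frac{B_f'}\beta\Bigr)\Bigr\rangle=\Bigl\langle(\chi_f\alpha)'\frac{\delta\beta}\beta\Bigr\rangle=\Bigl\langle A_f'\frac{\delta\beta}\beta\Bigr\rangle .$$
The last equality holds because $(\chi_f\alpha-A_f)'\in z^{-2}\mathcal H$. Consequently,
$$\delta\Delta H_f=\Bigl\langle\frac{A_f'\,\delta p-zB_f'\,\delta q}{\lambda\beta}\Bigr\rangle .$$
The numerator is entire, is integrable on the line, and vanishes at $\lambda=0$. Lemma 10 completes the proof. ∎

Lemmas 11 and 12 show that the sum of (7.1) over $j$ is $\delta(H_f+\Delta H_f)$. By Lemma 9, each $\lambda_j$ and each $\mu_j$ can be varied separately, and their derivatives, together with that of $Y$, determine a tangent vector. Finally, Lemma 10 evaluates $H_f$ and $\Delta H_f$ themselves, since $p=-Y$ at all zeros of $\lambda\beta$. We thus arrive at our main result.

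**Theorem 4.** *Let $f\in\mathcal F$ or $f=1$. The function $K_f=H_f+\Delta H_f$ is holomorphic on $\mathcal N$. On $\mathcal N^*$ it is given by the absolutely convergent series*
$$K_f=\sum_{j\ge1}\frac{\mu_j^2-Y(\lambda_j)^2/\lambda_j}{\beta'(\lambda_j)}B_f(\lambda_j)-\frac{Y(0)^2}{\beta(0)}B_f(0)-\sum_{j\ge1}\frac{\mu_jB_f'(\lambda_j)}{\beta'(\lambda_j)}. \tag{7.3}$$
*For $f\in\mathcal F$, the Lax equation (5.2) on $\mathcal N^*$ is equivalent to the Hamiltonian system*
$$\partial_f\lambda_j=\frac{\partial K_f}{\partial\mu_j},\qquad\partial_f\mu_j=-\frac{\partial K_f}{\partial\lambda_j},\qquad j=1,2,\dots, \tag{7.4}$$
*with $Y$ evolving as in (5.2). For $f=1$ and $\partial_f=\partial_x$, (7.4) holds along every solution of the string equation as long as it stays in $\mathcal N^*$.*

**Remark.** Formula (7.3) is explicit in $\lambda_j$, $\mu_j$ and $Y$. The function $\beta$ is the product (6.2), and for $f\in\mathcal F$ Cauchy's formula gives
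$$B_f(\lambda)=f(\lambda)+\frac1{2\pi i}\int\frac{f(\zeta)\bigl(\zeta\beta(\zeta)-Y(\zeta)\bigr)}{Y(\zeta)(\zeta-\lambda)}\,d\zeta ,$$
along a parabola that encloses $\lambda$ and the zeros of $Y$.

## 8 Examples

### 8.1 Finite genus

Let $Y$ be a monic polynomial of degree $g+1$, and let $f=\lambda^n$ with $n<g$. Read $F_+$ as the polynomial part and $\langle F\rangle$ as the coefficient of $\lambda^{-1}$. Then (4.1) is the Lax matrix of [1], and $B_f=R_n(\lambda)$.

The proofs of Lemmas 11 and 12 remain valid, because every term discarded there is now a polynomial or is $O(\lambda^{-2})$. Replacing $Y^2/\lambda$ by $I_0$ changes $H_f$ by
$$\bigl\langle(Y^2/\lambda-I_0)B_f/\beta\bigr\rangle=\bigl\langle(Y^2/\lambda-I_0)\chi_f\bigr\rangle,$$
which depends on the times only. Thus we recover (1.2), without the symmetric function identities of [1, Section 9.3].

### 8.2 JT gravity

The substitution $x=i\tilde x$, $z=-i\tilde z$, $u=-\tilde u$ turns equation (1.1) for $Y=x/2+C_0z\sin2\pi z$ into the same equation for
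$$Y=x/2+Cz\sinh az,\qquad C=iC_0,\quad a=2\pi,$$
where we have dropped the tildes. Our results therefore describe the JT string equation along vertical lines in the original $x$-plane. The real part of the original variable enters as a constant term of $Y$. Equation (3.6) begins as
$$x+C\int_{x-a/2}^{x+a/2}u(y)\,dy+O(\|u\|^2)=0,$$
and (3.7) makes precise the difference equation expected in [8]. The Hamiltonian is
$$K_1=\sum_{j\ge1}\frac{\mu_j^2-(Cz_j\sinh az_j+x/2)^2/\lambda_j}{\beta'(\lambda_j)}-\frac{x^2}{4\beta(0)},$$
where the sequences $\lambda_j+(\pi j/a)^2+(-1)^jx/(Ca)$ and $j\mu_j$ are in $\ell^2$.

### 8.3 Conical defects

The flow of $f=\sinh(sz)/z$, $0<s\le a$, adds multiples of $\cosh sz$ to $Y$. For constant $u$, this function contributes to (1.1) the modified Bessel function of order zero with argument $s\sqrt u$. This is the term found for sharp conical defects in [10, 11]. By Lemmas 4 and 8, the flow acts as
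$$\partial_fu=u(x+s/2)-u(x-s/2)+O(\|u\|^2).$$

This example shows the new role of the correction term. By (6.1),
$$\partial_f\kappa_j=-\frac{(-1)^js}{Ca}\cos\frac{\pi js}a ,$$
which is not in $\ell^2$. On the other hand, $\partial H_f/\partial\mu_j=2\mu_jB_f(\lambda_j)/\beta'(\lambda_j)$ is in $\ell^2$. The vector field of $H_f$ alone thus violates the condition $(\lambda_j-\kappa_j)\in\ell^2$. The required motion of the distant zeros comes from $\Delta H_f$.

## 9 Conclusion

We have extended the Hamiltonian description of the PI hierarchy to the class (1.3) of equations of infinite order. The polynomial Lax matrix is replaced by an entire one, the jet of $u$ at a point by the restriction of $u$ to an interval, and Lagrange interpolation by interpolation in a Paley–Wiener space. In both finite and infinite genus, the correction term is the single integral $-\langle\alpha B_f'/\beta\rangle$.

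The existence results are local in $x$ and in the times. We have not proved the Painlevé property, and we do not single out the solution relevant to gravity. Both questions seem to require the Stokes data of $\partial_\lambda\psi=V\psi$, of which there should be infinitely many. It would also be interesting to treat functions $Y$ with other rates of growth along the imaginary axis, for which the phase space has to be modified.
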